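\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Height fluctuations in the five-vertex model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the five-vertex model with boxed plane partition boundary conditions. For corner weight $r<1$ this is geometric last-passage percolation conditioned on a lower-tail large deviation. The model is not free-fermionic, but we show that the height at any given point is a function of a determinantal point process. Along the diagonal of the box we prove that the height is asymptotically Gaussian, with an explicit variance of order $\log n$, and that the boundary of the frozen region has GUE Tracy--Widom fluctuations.
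\end{abstract}

\maketitle

\section{Introduction and results}\label{sect1}

Let $h(i,j)$, $1\le i,j\le n$, be integers in $[0,c]$ which increase weakly in both indices, that is, a plane partition in an $n\times n\times c$ box. Put $h(i,j)=0$ if $i=0$ or $j=0$, and
\begin{equation}\label{w}
w(i,j)=h(i,j)-\max\bigl(h(i-1,j),h(i,j-1)\bigr).
\end{equation}
For $r>0$ we consider the probability measure
\begin{equation}\label{measure}
\PP[h]=\frac1Z\,r^{2\sum_{i,j}w(i,j)}.
\end{equation}
The level lines of $h$ are $c$ monotone lattice paths with corners of two alternating kinds, and $\sum w(i,j)$ counts the corners of one kind. Up to a boundary convention, every corner thus has weight $r$. This is the five-vertex model with the boxed plane partition boundary conditions of \cite{GKW}.

The measure has a second meaning, see also \cite{Yel}. By \eqref{w}, $h(i,j)$ is the last-passage time from $(1,1)$ to $(i,j)$ for the weights $w$. Hence, for $r<1$, \eqref{measure} is last-passage percolation with independent geometric weights of parameter $r^2$, conditioned on $h(n,n)\le c$. Set
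\[
\gamma_r=\frac{1+r}{|1-r|}-1 .
\]
Without the conditioning $h(n,n)/n\to\gamma_r$. If $c/n\to\gamma<\gamma_r$, the conditioning event has probability exponentially small in $n^2$, \cite{JoSh}.

We are interested in the fluctuations of $h$. For $r=1$ we have uniform lozenge tilings of a hexagon. The fluctuations are then Gaussian with logarithmic variance in the liquid region, \cite{Pet}, and Tracy--Widom at its boundary, \cite{BKMM}. For $r\ne1$, limit shapes were found by the Bethe ansatz in \cite{GKW}, \cite{KP}, and the asymptotics of $Z$ was studied in \cite{BP}. In interacting models of this type one expects a Gaussian free field whose stiffness varies with the position, \cite{GBDJ}. Gaussian fluctuations have been proved for small translation invariant perturbations of the dimer model, \cite{GMT}. In last-passage percolation, conditional fluctuations are known under an \emph{upper}-tail event, \cite{LW}, \cite{BCT}, \cite{LLY}, while under a lower-tail event it is known that the geodesic delocalizes, \cite{BGS}. We know of no earlier limit law for the fluctuations of $h$ under \eqref{measure} with $r\neq1$ and $c/n\to\gamma\in(0,\gamma_r)$. Our main results are the following two theorems.

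\begin{theorem}\label{thm1}
Let $r>0$, $r\ne1$, and let $n\to\infty$ with $c/n\to\gamma\in(0,\gamma_r)$ and $m/n\to\mu\in(0,1)$. Let $\mathfrak h(\mu)$, $k_*$ and $\beta_*$ be given by \eqref{shape} and \eqref{betastar} below. Then $h(m,m)/n\to\mathfrak h(\mu)$ in probability. If $|2\mu-1|<\beta_*$, then $0<k_*<\pi$,
\begin{equation}\label{var}
\lim_{n\to\infty}\frac{\Var h(m,m)}{\log n}=\frac1{2(\pi-k_*)^2},
\end{equation}
and $(h(m,m)-\EE h(m,m))/\sqrt{\Var h(m,m)}$ converges to a standard normal variable, in distribution and with all moments.
\end{theorem}

\begin{theorem}\label{thm2}
Let $r$ and $c$ be as in theorem \ref{thm1}, and let $\ell_n$ be the largest $m$ with $h(m,m)=0$. Put $\mu_*=(1-\beta_*)/2$ and $s_*=(1+r)\omega^{1/3}/(2r)$, where $\omega$ is given by \eqref{omega} with $\mu=\mu_*$. There are deterministic numbers $m_n$, with $m_n/n\to\mu_*$, such that for every $\xi\in\mathbb R$
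\[
\lim_{n\to\infty}\PP\bigl[\ell_n\ge m_n-\xi s_*n^{1/3}\bigr]=F_2(\xi),
\]
where $F_2$ is the GUE Tracy--Widom distribution function.
\end{theorem}

The proofs are in section \ref{sect4}. To define the constants, set
\[
D(\theta)=1+2r\cos\theta+r^2,\qquad D_-=(1-r)^2,\qquad D_\gamma=\Bigl(\frac{1+r}{1+\gamma}\Bigr)^2 .
\]
Since $0<\gamma<\gamma_r$, there is a unique $\theta_\gamma\in(0,\pi)$ with $D(\theta_\gamma)=D_\gamma$. We call $|\theta|\le\theta_\gamma$ the \emph{arc} and the rest of the circle the \emph{gap}. Let
\begin{equation}\label{RL}
R(\theta)^2=\frac{(1+\gamma)^2(D-D_-)(D-D_\gamma)}{4D^2},\qquad
b(\theta)=\frac{r\cos\theta+r^2}{D},\qquad
L(\theta)=\frac\gamma2+(2\mu-1)b(\theta),
\end{equation}
with $R\ge0$ on the arc. Note that $b$ is the derivative of $\arg(1+re^{i\theta})$. For $U\in\mathbb R$, let $2k(U)$ be the length of the set of $\theta$ in the arc with $|U-L(\theta)|<R(\theta)$. Since $k\le\theta_\gamma<\pi$, there is a unique $U_*$ with
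\begin{equation}\label{shape}
U_*+\frac1\pi\int_{U_*}^\infty k(U)\,dU=\gamma,\qquad\text{and we set}\qquad
\mathfrak h(\mu)=\gamma-U_*,\quad k_*=k(U_*).
\end{equation}
Finally,
\begin{equation}\label{betastar}
\beta_*=\frac{R(0)-\gamma/2}{b(0)}=\sqrt{\frac{\gamma(\gamma+2)}r}-\frac{\gamma(1+r)}{2r},
\end{equation}
which lies in $(0,1)$, and
\begin{equation}\label{omega}
U_\pm=L(0)\pm R(0),\qquad \omega=-\tfrac12(L+R)''(0).
\end{equation}
We will see that $k>0$ exactly on $(U_-,U_+)$, that $\int k\,dU=\pi\gamma$, and that $\omega>0$.

\begin{remark}{\rm
At the centre of the box, $\mu=1/2$, symmetry gives $k_*=\theta_\gamma$. In general, differentiating \eqref{shape} gives $\mathfrak h'(\mu)=2\arg(1+re^{ik_*})/(\pi-k_*)$, so the limit in \eqref{var} equals
\[
\frac{(1+\mathfrak h'(\mu))^2}{2\vartheta^2},\qquad \vartheta=\pi-k_*+2\arg(1+re^{ik_*}).
\]
The numerator accounts for the change of coordinates between $h$ and the usual height function of a tiling. For $r=1$ the formula gives the free-fermion value $\vartheta=\pi$ everywhere. For $r\ne1$, $\vartheta$ is a strictly monotone function of $k_*$, so it does vary with the position.}
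\end{remark}

\begin{remark}{\rm
The points $(m,m)$ and $(n,n)$ are ordered in the time-like direction, so the law of $h(m,m)$ is a conditional two-time distribution. We start from Johansson's idea for such distributions, \cite{JoTwo}: divide the intermediate configuration at the first point, and sum over the two sides separately, each side giving a determinant. He does these sums with a symmetrization identity. This and later work, \cite{JoGeo}, \cite{JR}, \cite{Liu}, leads to contour integral expansions, in which a probability of order $e^{-Cn^2}$ arises only through cancellation. We do the two sums with the RSK correspondence, and obtain a sum of positive terms. The resulting point process is of the kind studied near a tacnode in \cite{AFM}.}
\end{remark}

\begin{remark}{\rm
The exact formula, proposition \ref{prop}, holds at every point of every rectangular box. Our asymptotic analysis needs the correlation kernel to be symmetric, and this is why the theorems are restricted to the diagonal. We do not treat joint laws at several points, or the range $r>1$, $\gamma\ge\gamma_r$. The centerings $\EE h(m,m)$ and $m_n$ are identified only to leading order.}
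\end{remark}

The paper is organized as follows. Section \ref{sect2} contains the exact formula. In section \ref{sect3} we express the correlation kernel through the solution of a $2\times2$ differential system. Section \ref{sect4} derives the theorems from three asymptotic lemmas. The limit of the differential system is identified in section \ref{sect5}, and the three lemmas are proved in section \ref{sect6}.

Throughout, $C$ denotes constants independent of $n$, a dagger denotes the adjoint, and integrals over an angle are over one period.

\section{A formula for the joint distribution}\label{sect2}

In this section $w(i,j)$ are non-negative integers on $[1,n_1]\times[1,n_2]$, and $h$ is determined by \eqref{w}. A \emph{signature} is a sequence of integers $\kappa_1\ge\dots\ge\kappa_c$. For a Laurent polynomial $\varphi(z)=\sum\varphi_uz^u$ we write
\[
s_\kappa[\varphi]=\det(\varphi_{\kappa_i-i+j})_{1\le i,j\le c}.
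\]

\begin{proposition}\label{prop}
Let $1\le m_1<n_1$, $1\le m_2<n_2$, and
\[
\varphi(z)=\prod_{i\le m_1}(1+x_iz)\prod_{j>m_2}(1+y_j/z),\qquad
\psi(z)=\prod_{j\le m_2}(1+y_jz)\prod_{i>m_1}(1+x_i/z),
\]
where $x_1,\dots,x_{n_1},y_1,\dots,y_{n_2}$ are arbitrary. Then, for every $a$,
\begin{equation}\label{exact}
\sum_{\substack{w:\ h(n_1,n_2)\le c\\ h(m_1,m_2)=a}}\ \prod_{i,j}(x_iy_j)^{w(i,j)}
=\sum_{\kappa\text{ with exactly $a$ positive parts}}s_\kappa[\varphi]\,s_\kappa[\psi].
\end{equation}
\end{proposition}

We use the RSK correspondence for Ferrers shapes, \cite[Section 4.1]{Kra}. Write $\lambda\prec\lambda^+$ if $\lambda^+/\lambda$ is a horizontal strip. Fillings of a Ferrers shape by non-negative integers are in bijection with assignments of partitions $\lambda(i,j)$ to the lattice points of its outer boundary path, such that the partitions at the two ends are empty, and $\lambda(i-1,j)\prec\lambda(i,j)$ and $\lambda(i,j-1)\prec\lambda(i,j)$ for neighbours on the path. Under the bijection, $|\lambda(i,j)|$ is the sum of the entries in $[1,i]\times[1,j]$, and $\lambda_1(i,j)$ is the last-passage time to $(i,j)$.

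\begin{proof}
Let $h^*(i,j)$ be the last-passage time from $(i,j)$ to $(n_1,n_2)$. A path leaves the rectangle $[1,m_1]\times[1,m_2]$ through its top or its right side. Hence $h(n_1,n_2)\le c$ if and only if
\begin{align}
h(i,m_2)+h^*(i,m_2+1)&\le c,\qquad 1\le i\le m_1,\label{top}\\
h(m_1,j)+h^*(m_1+1,j)&\le c,\qquad 1\le j\le m_2.\label{right}
\end{align}
Apply RSK to this rectangle, and also to its complement, which is a Ferrers shape after a rotation by $180^\circ$. Let $\lambda$ and $\nu$ be the two partitions at the corner $(m_1,m_2)$. Then $\lambda_1=h(m_1,m_2)$, and \eqref{top} implies $\lambda_1+\nu_1\le c$.

Given $\lambda$ and $\nu$, the sum factors into the sums over the two sides of the corner. On the top side we have chains
\[
\emptyset=\lambda^0\prec\dots\prec\lambda^{m_1}=\lambda,\qquad
\nu^1\succ\dots\succ\nu^{m_1+1}=\nu,
\]
with $\lambda_1^i=h(i,m_2)$ and $\nu^i_1=h^*(i,m_2+1)$, together with a chain from $\emptyset$ to $\nu^1$ which has one step for each row $j>m_2$. Summing over the last chain gives a Schur polynomial. So the top side contributes
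\begin{equation}\label{side}
\sum s_{\nu^1}(y_{m_2+1},\dots,y_{n_2})\prod_{i=1}^{m_1}
x_i^{|\lambda^i|-|\lambda^{i-1}|+|\nu^i|-|\nu^{i+1}|}\,1(\lambda^i_1+\nu^i_1\le c).
\end{equation}

For $\lambda_1+\nu_1\le c$ define the signature $\kappa(\lambda,\nu)$ by $\kappa_j=\lambda'_j-\nu'_{c+1-j}$, where a prime denotes the conjugate partition. Every signature arises exactly once, and $\kappa(\lambda,\nu)$ has $\lambda_1$ positive parts. An integer increases by $0$ or $1$ exactly when its positive part increases by $0$ or $1$, its negative part decreases by $0$ or $1$, and it does not pass from a negative to a positive value. Therefore the conditions
\[
\lambda^{i-1}\prec\lambda^i,\qquad \nu^{i+1}\prec\nu^i,\qquad \lambda^i_1+\nu^i_1\le c
\]
together say that $\kappa(\lambda^i,\nu^{i+1})-\kappa(\lambda^{i-1},\nu^i)\in\{0,1\}^c$.

Expanding the determinant row by row gives, for any Laurent polynomial $f$,
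\begin{equation}\label{branch}
s_\kappa[(1+xz)f]=\sum_{\tilde\kappa:\ \kappa-\tilde\kappa\in\{0,1\}^c}x^{|\kappa|-|\tilde\kappa|}s_{\tilde\kappa}[f].
\end{equation}
Only signatures $\tilde\kappa$ contribute, since the other terms have two equal rows. Take $f=\prod_{j>m_2}(1+y_j/z)$. Then $s_\kappa[f]=0$ if $\kappa_1>0$, and $s_{\kappa(\emptyset,\nu^1)}[f]=s_{\nu^1}(y_{m_2+1},\dots,y_{n_2})$ by the dual Jacobi--Trudi identity. Using \eqref{branch} $m_1$ times, we see that \eqref{side} equals $s_{\kappa(\lambda,\nu)}[\varphi]$. In the same way the right side, with the constraint \eqref{right}, gives $s_{\kappa(\lambda,\nu)}[\psi]$. Summing over $\lambda$ and $\nu$ with $\lambda_1=a$ proves \eqref{exact}.
\end{proof}

We now take $n_1=n_2=n$, $m_1=m_2=m$ and $x_i=y_j=r$. Then
\[
\varphi(z)=\psi(z)=(1+rz)^m(1+r/z)^{n-m}.
\]
Let $K(u,v)$ be the kernel of the orthogonal projection in $\ell^2(\mathbb Z)$ onto the span of the sequences $(\varphi_{u-j})_{u\in\mathbb Z}$, $0\le j<c$. It is real and symmetric. Let $N(u)$ be the number of points in $[u,\infty)$ of the determinantal process with kernel $K$.

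\begin{corollary}\label{cor}
For $1\le m<n$ and every integer $u$,
\begin{equation}\label{count}
\PP[h(m,m)\ge c+1-u]=\PP[N(u)+u\ge c+1].
\end{equation}
\end{corollary}

\begin{proof}
Let $\kappa$ have probability proportional to $s_\kappa[\varphi]^2$. The points $X_i=\kappa_i+c-i$ then have probability proportional to $\det(\varphi_{X_i-j})^2$, with $0\le j<c$, so they form the determinantal process with kernel $K$. For $1\le a\le c$, the signature has at least $a$ positive parts if and only if $X_a\ge c+1-a$, that is, $N(c+1-a)\ge a$. For other $a$ the equivalence is trivial. Now use \eqref{exact}.
\end{proof}

\section{The correlation kernel}\label{sect3}

On the unit circle $|\varphi(e^{i\theta})|^2=D(\theta)^n$. Let $p$ be the orthonormal polynomial of degree $c$ for the measure $D^n\,d\theta/2\pi$. It has real coefficients. Its zeros lie in the open unit disc, so it has no zero in common with $p^*(z)=z^cp(1/z)$. Set
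\[
\Psi(\theta)=\varphi(e^{i\theta})\begin{pmatrix}p(e^{i\theta})\\ p^*(e^{i\theta})\end{pmatrix},\qquad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
\widehat\Psi(u)=\int\Psi(\theta)e^{-iu\theta}\frac{d\theta}{2\pi}.
\]
Then $\int|\Psi|^2d\theta/2\pi=2$ and $\Psi^\dagger J\Psi=0$. By the Christoffel--Darboux formula, \cite[Theorem 2.2.7]{Sim},
\begin{equation}\label{CD}
\Pi(\theta,\eta):=\sum_{u,v}K(u,v)e^{iu\theta-iv\eta}=\frac{\Psi(\eta)^\dagger J\Psi(\theta)}{e^{i(\theta-\eta)}-1}.
\end{equation}
The next lemma is a form of the ladder relations of \cite{IW}.

\begin{lemma}\label{lemODE}
We have
\begin{equation}\label{ODE}
-i\Psi'=nH\Psi,\qquad H=L_nI+B,\qquad L_n=\frac{c/2+(2m-n)b}{n},
\end{equation}
where the matrix $B(\theta)$ does not depend on $m$, has trace zero, and $JB$ is Hermitian. The entries of $DB$ are trigonometric polynomials of degree at most one, with coefficients bounded in $n$. Furthermore $B^2=d_nI$, where $d_n$ is real and even, and at each complex zero $\theta_0$ of $D$,
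\begin{equation}\label{pole}
\lim_{\theta\to\theta_0}(\theta-\theta_0)^2d_n(\theta)=-\tfrac14 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=D^{n/2}e^{-ic\theta/2}p(e^{i\theta})$, so that $\Psi=e^{i\Theta}(Y,\overline Y)^T$ with $\Theta'=nL_n$. Put $g=nD'/(2D)$, and let $V$ be the span of $e_j=D^{n/2}e^{i(j-c/2)\theta}$, $0\le j\le c$. By the Christoffel--Darboux formula, the orthogonal projection $T$ onto $V$ has the kernel
\[
T(\theta,\eta)=\tfrac12\bigl(1-i\cot\tfrac{\theta-\eta}2\bigr)Y(\theta)\overline{Y(\eta)}
+\tfrac12\bigl(1+i\cot\tfrac{\theta-\eta}2\bigr)\overline{Y(\theta)}Y(\eta).
\]
We have $(\partial-g)e_j=i(j-c/2)e_j$, and $Y$ is orthogonal to $e_j$ for $j<c$. Since the adjoint of $\partial-g$ is $-(\partial+g)$, it follows that $T(\partial+g)Y=icY/2$. As $(\partial-g)Y\in V$, we get $(\partial-g)Y=icY/2-2T(gY)$, that is,
\[
Y'(\theta)=\Bigl(\frac{ic}2-g(\theta)\Bigr)Y(\theta)+2\int T(\theta,\eta)(g(\theta)-g(\eta))Y(\eta)\frac{d\eta}{2\pi}.
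\]
Now $g$ is odd and $Y(-\theta)=\overline{Y(\theta)}$, so $\int g|Y|^2=0$. Thus $Y'=i\sigma Y+\tau\overline Y$, where
\begin{align*}
\sigma(\theta)&=\frac c2-\int(g(\theta)-g(\eta))\cot\tfrac{\theta-\eta}2\,|Y(\eta)|^2\frac{d\eta}{2\pi},\\
\tau(\theta)&=\int(g(\theta)-g(\eta))\bigl(1+i\cot\tfrac{\theta-\eta}2\bigr)Y(\eta)^2\frac{d\eta}{2\pi}.
\end{align*}
This is \eqref{ODE} with
\[
nB=\begin{pmatrix}\sigma&-i\tau\\-i\bar\tau&-\sigma\end{pmatrix},\qquad n^2d_n=\sigma^2-|\tau|^2.
\]
Both $\sigma$ and $|\tau|$ are even. The functions $D(\theta)(g(\theta)-g(\eta))$ and $D(\theta)(g(\theta)-g(\eta))\cot\frac{\theta-\eta}2$ are trigonometric polynomials in $\theta$ of degree at most one. Their coefficients are $O(n)$ uniformly in $\eta$, because $D>0$ on the circle. Since $\int|Y|^2d\eta/2\pi=1$, the claim about $DB$ follows.

The zero $\theta_0$ is simple. Near it, the vector $(Y,\overline Y)^T$ continues to $D^{n/2}$ times a non-vanishing analytic vector. Hence the residue of $inB$ at $\theta_0$ has the eigenvalue $n/2$, which gives \eqref{pole}.
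\end{proof}

We record three consequences of \eqref{CD} and \eqref{ODE}. First, letting $\eta\to\theta$,
\begin{equation}\label{Q}
Q(\theta):=\Pi(\theta,\theta)/n=\Psi^\dagger JB\Psi .
\end{equation}
Next, multiplying \eqref{CD} by $1-e^{-i(\theta-\eta)}$,
\begin{equation}\label{shift}
K(u,v)-K(u+1,v+1)=\widehat\Psi(v+1)^\dagger J\,\widehat\Psi(u+1).
\end{equation}
Finally, applying $-i(\partial_\theta+\partial_\eta)$ to \eqref{CD} and using $H^\dagger J=JH$,
\begin{equation}\label{comm}
(u-v)K(u,v)=n\iint e^{-iu\theta+iv\eta}\,\Psi(\eta)^\dagger\mathcal A(\theta,\eta)\Psi(\theta)\frac{d\theta\,d\eta}{(2\pi)^2},
\qquad \mathcal A=\frac{J(H(\theta)-H(\eta))}{e^{i(\theta-\eta)}-1}.
\end{equation}
All derivatives of $\mathcal A$ are bounded in $n$. In particular, by Parseval's identity,
\begin{equation}\label{HS}
\sum_{u,v}(u-v)^2K(u,v)^2\le Cn^2 .
\end{equation}

\section{Asymptotics and proof of the main theorems}\label{sect4}

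From now on $c/n\to\gamma\in(0,\gamma_r)$ and $m/n\to\mu\in(0,1)$. The following lemmas are proved in section \ref{sect6}.

\begin{lemma}\label{lemLLN}
The measures $n^{-1}\sum_uK(u,u)\delta_{u/n}$ converge weakly to $\pi^{-1}k(U)\,dU$.
\end{lemma}

\begin{lemma}\label{lembulk}
Uniformly for $u/n$ in compact subsets of $(U_-,U_+)$,
\[
K(u,u)=\frac{k(u/n)}\pi+o(1),\qquad \Var N(u)=\Bigl(\frac1{2\pi^2}+o(1)\Bigr)\log n .
\]
\end{lemma}

\begin{lemma}\label{lemedge}
We have $\sqrt{d_n(0)}\to R(0)$. Put $u_n^+=nL_n(0)+n\sqrt{d_n(0)}$. If $(u-u_n^+)/(\omega n)^{1/3}\to\xi$, then $\PP[N(u)=0]\to F_2(\xi)$.
\end{lemma}

Since $K$ is an orthogonal projection, $N(u)$ is distributed as a sum of at most $c$ independent Bernoulli variables, \cite[Theorem 7]{HKPV}. As in \cite{CL} and \cite{Gus}, a diverging variance then gives a central limit theorem, first for the counting function and then for a position.

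\begin{proof}[Proof of theorem \ref{thm1}]
We have $\Var N(u)\le c$. So, by lemma \ref{lemLLN},
\[
\frac{N(\lfloor nU\rfloor)+nU}{n}\to U+\frac1\pi\int_U^\infty k
\]
in probability. The limit is continuous and strictly increasing in $U$, and \eqref{count} gives $h(m,m)/n\to\gamma-U_*$.

The condition $|2\mu-1|<\beta_*$ says that $U_-<0$ and $U_+>\gamma$. The limit above equals $U_-+\gamma$ at $U_-$, and $U_+$ at $U_+$. Thus $U_*\in(U_-,U_+)$ and $0<k_*\le\theta_\gamma$.

Let $M(u)=u+\EE N(u)$. It is non-decreasing, since $M(u+1)-M(u)=1-K(u,u)$. Let $u_0$ be the smallest $u$ with $M(u)\ge c+1$. Then $u_0/n\to U_*$ and $M(u_0)=c+O(1)$. For $u=u_0+\lfloor t\sqrt{\log n}\rfloor$, lemma \ref{lembulk} gives
\[
M(u)-(c+1)=\bigl((1-k_*/\pi)t+o(1)\bigr)\sqrt{\log n},\qquad \Var N(u)\sim\frac{\log n}{2\pi^2}.
\]
Put $\Delta=c+1-u_0-h(m,m)$. By \eqref{count},
\[
\PP[\Delta\le u-u_0]=\PP\bigl[N(u)-\EE N(u)\ge c+1-M(u)\bigr].
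\]
The central limit theorem for Bernoulli sums now shows that $\Delta/\sqrt{\log n}$ converges to a centered normal variable with variance $1/(2(\pi-k_*)^2)$.

For small $\varepsilon>0$ and $|u-u_0|\le\varepsilon n$, the increments of $M$ are bounded below by a positive constant and $\Var N(u)\le C\log n$. Bernstein's inequality therefore gives
\[
\PP[|\Delta|\ge t]\le C\exp\Bigl(-\frac{t^2}{C(t+\log n)}\Bigr),\qquad 0\le t\le\varepsilon n/2 .
\]
Since $|\Delta|\le Cn$, all moments of $\Delta/\sqrt{\log n}$ converge. This proves the theorem.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm2}]
By monotonicity of $h$ and \eqref{count}, $\PP[\ell_n\ge m]=\PP[h(m,m)=0]=\PP[N(c)=0]$. Since $b(0)=r/(1+r)$,
\[
c-u_n^+=\frac{2r}{1+r}(m_n-m),\qquad\text{where}\qquad
m_n=\frac n2+\frac{1+r}{2r}\Bigl(\frac c2-n\sqrt{d_n(0)}\Bigr).
\]
The number $m_n$ does not depend on $m$, and $m_n/n\to\mu_*$ by \eqref{betastar}. Apply lemma \ref{lemedge} with $u=c$ and $m=\lceil m_n-\xi s_*n^{1/3}\rceil$.
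\end{proof}

\section{The limit of the differential system}\label{sect5}

\begin{lemma}\label{lemeq}
Let $d\varrho=\pi^{-1}R\,d\theta$ on the arc. Then $\varrho$ has mass $\gamma$, and $Q\,d\theta/2\pi\to\varrho$ weakly. On each compact subset of the gap, $\Psi$ is exponentially small in $n$.
\end{lemma}

\begin{proof}
Replacing $r$ by $1/r$ multiplies $D$ by a constant and changes none of $R$, $Q$ and $|\Psi|$. So we can assume $r<1$. Let
\[
\mathcal R(z)=\frac{(1+\gamma)r(z+1)\sqrt{z^2-2z\cos\theta_\gamma+1}}{2(1+rz)(z+r)},\qquad
\mathcal G(z)=2\mathcal R(z)+\frac{rz}{1+rz}-\frac r{z+r},
\]
where the root is cut along the arc and equals $1$ at $z=0$. We have $\mathcal R(e^{i\theta})^2=R(\theta)^2$. The boundary value of $\mathcal R$ from inside the disc is $R$ on the arc. It is purely imaginary in the gap, with negative imaginary part for $\theta_\gamma<\theta<\pi$. At $z=-r$ the root equals $\sqrt{D_\gamma}$, so the poles of $\mathcal G$ there cancel. Thus $\mathcal G$ is analytic in the disc, $\mathcal G(0)=\gamma$, and its real part on the circle is $2R$ on the arc and $0$ in the gap. Consequently
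\[
\mathcal G(z)=\int\frac{e^{i\eta}+z}{e^{i\eta}-z}\,d\varrho(\eta),
\]
and $\varrho$ has mass $\gamma$. The even function
\[
W(\theta)=2\int\log|e^{i\theta}-e^{i\eta}|\,d\varrho(\eta)+\log D(\theta)
\]
satisfies $W'=\im\mathcal G(e^{i\theta})+D'/D=2\im\mathcal R(e^{i\theta})$. It is therefore constant on the arc and strictly smaller in the gap.

These are the variational conditions which characterize $\varrho$ as the equilibrium measure, of mass $\gamma$, for the ensemble of $c$ points with density proportional to $\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^2\prod_jD(\theta_j)^n$. The one-point measure of this ensemble is $nQ\,d\theta/2\pi$. For a continuous potential the empirical measure converges to the equilibrium measure, \cite{HP}, and this gives the weak convergence.

The function $\log|p(z)|-(c/\gamma)\int\log|z-e^{i\eta}|\,d\varrho(\eta)$ is subharmonic on the Riemann sphere minus the arc. By the maximum principle,
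\[
|\Psi(\theta)|^2\le e^{n(W(\theta)-W(0))+o(n)}\max|\Psi|^2 .
\]
Finally $\max|\Psi|^2\le Cn$, because $|\Psi'|\le Cn|\Psi|$ and $\Psi$ is bounded in $L^2$.
\end{proof}

\begin{lemma}\label{lemcurve}
On the circle, $d_n\to R^2$ uniformly, together with all derivatives.
\end{lemma}

\begin{proof}
By lemma \ref{lemODE}, it suffices to consider a subsequence along which the coefficients of $DB$ converge. Then $d_n\to d$, where $D^2d$ is a trigonometric polynomial and $d$ satisfies \eqref{pole}. In particular $d\not\equiv0$, and we can fix a closed interval inside the arc on which $d$ has no zero.

For a smooth matrix function $X$, \eqref{ODE} gives
\begin{equation}\label{Heis}
(\Psi^\dagger JX\Psi)'=\Psi^\dagger JX'\Psi+in\,\Psi^\dagger J[X,B]\Psi .
\end{equation}
With $X=B$ we find $Q'=\Psi^\dagger JB'\Psi$. Since $BB'+B'B=d_n'I$, the matrix $B_1=B'-d_n'B/(2d_n)$ anticommutes with $B$. Hence $B_1=[X,B]$ for $X=B_1B/(2d_n)$. Using \eqref{Heis} with this $X$,
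\[
Q'-\frac{d_n'}{2d_n}Q=\frac1{in}\Bigl((\Psi^\dagger JX\Psi)'-\Psi^\dagger JX'\Psi\Bigr).
\]
The right side tends to zero as a distribution on our interval, and $Q\to2R$ weakly. Thus $R'/R=d'/(2d)$, so $d$ is a constant multiple of $R^2$, on the interval and hence everywhere. At a zero of $D$ we have $D^2R^2=(1-r^2)^2/4$ and $(D')^2=-(1-r^2)^2$. So $R^2$ also satisfies \eqref{pole}, and the constant is $1$.
\end{proof}

It follows that the even function
\[
P_n(\theta,U)=\det(U-H(\theta))=(U-L_n)^2-d_n
\]
converges, with all derivatives, to $P(\theta,U)=(U-L)^2-R^2$.

\begin{lemma}\label{lemzeros}
Consider the zeros of $P(\cdot,U)$ on the circle, other than $\theta=\pi$. If $U_-<U<U_+$, they are $\pm k(U)$, they are simple, and $0<k(U)\le\theta_\gamma$. If $U=U_\pm$, there is only a zero at $\theta=0$, of order exactly two. For other $U$ there are none. Moreover, $k=0$ outside $(U_-,U_+)$ and $\omega>0$.
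\end{lemma}

\begin{proof}
Put $\beta=2\mu-1$. Since $b=\frac12-\frac{1-r^2}{2D}$, we have $4D^2P=f(D)$, where
\[
f(D)=\bigl((2U-\gamma-\beta)D+\beta(1-r^2)\bigr)^2-(1+\gamma)^2(D-D_-)(D-D_\gamma)
\]
has degree at most two. Now $f(0)=(\beta^2-1)(1-r^2)^2<0$, and $f>0$ on $(D_-,D_\gamma)$. So $f$ has a root in $(0,D_-]$, and at most one more, counted with multiplicity. The second root lies in $[D_\gamma,D(0)]$ exactly when $f(D(0))\le0$, that is, when $U_-\le U\le U_+$. As $\theta$ goes from $0$ to $\pi$, $D$ decreases from $D(0)$ to $D_-$, with $D'\ne0$ in between and $D''(0)\ne0$. This gives the statements about the zeros and about $k$. Finally, $P(\theta,U_+)=(U_+-L-R)(U_+-L+R)$ is non-negative near $\theta=0$ and has a zero of order exactly two there, so $\omega>0$.
\end{proof}

\section{Asymptotic analysis}\label{sect6}

\begin{proof}[Proof of lemma \ref{lemLLN}]
Fix $s\ne0$. By \eqref{ODE}, $\Psi(\theta+s/n)=(e^{isH(\theta)}+O(1/n))\Psi(\theta)$, and
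\[
e^{isH}=e^{isL_n}\Bigl(\cos(s\sqrt{d_n})\,I+i\,\frac{\sin(s\sqrt{d_n})}{\sqrt{d_n}}\,B\Bigr).
\]
Using \eqref{CD}, \eqref{Q} and $\Psi^\dagger J\Psi=0$, we obtain
\[
\frac1n\sum_uK(u,u)e^{isu/n}=\frac1n\int\Pi(\theta+s/n,\theta)\frac{d\theta}{2\pi}
=\int e^{isL_n}\frac{\sin(s\sqrt{d_n})}{s\sqrt{d_n}}\,Q\,\frac{d\theta}{2\pi}+O(1/n).
\]
By lemmas \ref{lemeq} and \ref{lemcurve} this tends to
\[
\int e^{isL}\frac{\sin sR}{sR}\,d\varrho
=\frac1{2\pi}\int_{-\theta_\gamma}^{\theta_\gamma}\int_{L-R}^{L+R}e^{isU}\,dU\,d\theta
=\frac1\pi\int e^{isU}k(U)\,dU .
\]
The total masses converge as well, since $c/n\to\gamma$ and $\varrho$ has mass $\gamma$.
\end{proof}

For a smooth periodic matrix function $A$ with two columns, write
\[
T_u(A)=\int A(\theta)\Psi(\theta)e^{-iu\theta}\frac{d\theta}{2\pi}.
\]
Then $|T_u(A)|\le C\max|A|$. An integration by parts in \eqref{ODE} gives
\begin{equation}\label{parts}
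T_u\bigl(A(H-u/n)\bigr)=\frac in\,T_u(A').
\end{equation}

\begin{proof}[Proof of lemma \ref{lembulk}]
By compactness, it is enough to work near a fixed $U_0\in(U_-,U_+)$. Choose smooth cutoff functions $\chi_+,\chi_-,\chi_0$ with disjoint supports, equal to $1$ near $k(U_0)$, $-k(U_0)$ and $\pi$ respectively, with $\chi_0$ supported in the gap. We call the integers $u$ with $|u/n-U_0|\le\varepsilon$ the \emph{window}. By lemma \ref{lemzeros}, if $\varepsilon$ is small, $n$ is large and $u$ is in the window, then $P_n(\cdot,u/n)$ has exactly two zeros $\pm k_u$ outside a small neighbourhood of $\pi$ on which $\chi_0=1$. They are uniformly simple, and $\chi_\pm=1$ near them. Also $k_u=k(u/n)+o(1)$ and $k_{u+1}-k_u=O(1/n)$. Put
\[
G_\pm(u)=T_u(\chi_\pm I),\qquad |G|=|G_+|+|G_-| .
\]

We claim that, in the window,
\begin{equation}\label{local}
T_u(A)=\sum_\pm A(\pm k_u)G_\pm(u)+O\bigl(|G(u)|/n+n^{-2}\bigr),
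\end{equation}
with an error bounded in terms of finitely many derivatives of $A$. To see this, write
\[
A=\sum_\pm A(\pm k_u)\chi_\pm+\chi_0A+A_1 .
\]
The term $\chi_0A$ contributes an exponentially small amount, by lemma \ref{lemeq}. The function $A_1$ vanishes at $\pm k_u$ and near $\pi$. Hence $A_1/P_n$, and with it $A_2=A_1(H-u/n)^{-1}$, is smooth with bounded derivatives. By \eqref{parts}, $T_u(A_1)=\frac inT_u(A_2')$. Applying the same decomposition to $A_2'$ gives $T_u(A_2')=O(|G(u)|+1/n)$, and \eqref{local} follows.

Take $A=e^{-i\theta}\chi_\pm I$ in \eqref{local}. This gives
\[
G_\pm(u+1)=e^{\mp ik_u}G_\pm(u)+O\bigl(|G(u)|/n+n^{-2}\bigr).
\]
Hence $|G(u)|\le C|G(v)|+C/n$ for all $u,v$ in the window. Since $\sum_v|G(v)|^2\le C$ by Parseval's identity, we conclude that
\begin{equation}\label{size}
|G(u)|\le Cn^{-1/2}.
\end{equation}
So the error in \eqref{local} is $O(n^{-3/2})$. If $S(u+1)-S(u)=k_u$, then for $u$ and $a$ in the window
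\begin{equation}\label{wave}
G_\pm(u)=e^{\mp i(S(u)-S(a))}G_\pm(a)+O(|u-a|n^{-3/2}).
\end{equation}
Taking $A=\chi_\pm(H-u/n)$ in \eqref{local}, and using \eqref{parts}, we also get
\begin{equation}\label{eigen}
(H(\pm k_u)-u/n)G_\pm(u)=O(n^{-3/2}).
\end{equation}

We can now find the density. By \eqref{local} and \eqref{size}, $\widehat\Psi(u)=O(n^{-1/2})$, so \eqref{shift} gives $K(u+1,u+1)-K(u,u)=O(1/n)$. Averaging over a short macroscopic interval, and using lemma \ref{lemLLN} and the continuity of $k$, we obtain $K(u,u)=k(u/n)/\pi+o(1)$ uniformly.

Next, apply \eqref{local} in \eqref{comm}, first in $\theta$ and then in $\eta$. The error from the first step, and each of its $\eta$-derivatives, is $O(n^{-3/2})$. Thus, for $u$ and $v$ in the window,
\begin{equation}\label{four}
(u-v)K(u,v)=n\sum_{\epsilon,\epsilon'=\pm}G_{\epsilon'}(v)^\dagger\mathcal A(\epsilon k_u,\epsilon'k_v)G_\epsilon(u)+O(1/n).
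\end{equation}
If $\epsilon\ne\epsilon'$, the denominator of $\mathcal A$ is bounded away from zero. By \eqref{eigen} and $JH=H^\dagger J$, these two terms are $O((1+|u-v|)/n)$.

Fix $a$ with $|a/n-U_0|\le\varepsilon/2$. By \eqref{wave}, the terms with $\epsilon=\epsilon'=\pm$ equal
\[
j_\pm e^{\mp i(S(u)-S(v))}+O\Bigl(\frac{|u-a|+|v-a|}n\Bigr),\qquad
j_\pm=-in\,G_\pm(a)^\dagger JH'(\pm k_a)G_\pm(a).
\]
The numbers $j_\pm$ are bounded and purely imaginary. Setting $u=v=a$ in \eqref{four} shows that $j_++j_-=O(1/n)$. With the real number $j=-2ij_+$, we have proved that
\begin{equation}\label{sine}
K(u,v)=j\,\frac{\sin(S(u)-S(v))}{u-v}+O(1/n)
\end{equation}
for $u\ne v$ in the window, whenever $a$ lies between $u$ and $v$ or equals one of them.

The constant $j$ is determined by the identity $K^2=K$. By \eqref{local} and \eqref{size}, the $\theta$-integral in \eqref{comm} with $u=a$ is $O(n^{-1/2}|\Psi(\eta)|)$. So $\sum_v(a-v)^2K(a,v)^2\le Cn$, and the $v$ outside the window contribute $O(1/n)$ to $\sum_vK(a,v)^2$. By \eqref{sine} and dominated convergence,
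\[
K(a,a)-K(a,a)^2=\sum_{v\ne a}K(a,v)^2
=2j^2\sum_{l\ge1}\frac{\sin^2(k_al)}{l^2}+o(1)=j^2k_a(\pi-k_a)+o(1).
\]
Since $K(a,a)=k_a/\pi+o(1)$, it follows that $j^2=\pi^{-2}+o(1)$.

Finally, since $K$ is a projection, $\Var N(a)=\sum_{u\ge a>v}K(u,v)^2$. The terms with $u-v>\varepsilon n/2$ contribute $O(1)$ by \eqref{HS}. In the remaining terms we insert \eqref{sine}, whose error also contributes $O(1)$. Thus
\[
\Var N(a)=\frac{j^2}2\sum_{\substack{u\ge a>v\\u-v\le\varepsilon n/2}}\frac{1-\cos(2S(u)-2S(v))}{(u-v)^2}+O(1).
\]
The increments $2k_u$ of $2S$ stay away from $2\pi\mathbb Z$ and have bounded total variation. So the partial sums of $e^{2iS(u)}$ over the window are bounded. Summation by parts in $u$ shows that the cosine terms contribute $O((a-v)^{-2})$ for each $v$, and hence $O(1)$ in total. Therefore $\Var N(a)=\frac12j^2\log n+O(1)$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lemedge}]
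The first statement is contained in lemma \ref{lemcurve}. On a small interval around $\theta=0$, the eigenvalues $\Lambda_\pm=L_n\pm\sqrt{d_n}$ of $H$ are real, even and uniformly separated. The WKB approximation for such systems, obtained by diagonalizing \eqref{ODE} order by order in $1/n$, see \cite[Chapter 5]{Fed}, gives
\begin{equation}\label{WKB}
\Psi(\theta)=\sum_\pm f_\pm(\theta)\exp\Bigl(in\int_0^\theta\Lambda_\pm\Bigr)+O(n^{-2}),
\qquad Bf_\pm=\pm\sqrt{d_n}f_\pm+O(1/n).
\end{equation}
Here $f_\pm$ and their derivatives are bounded in $n$, because $\Psi$ is bounded in $L^2$.

Since $JB$ is Hermitian, $f_-^\dagger Jf_+=O(1/n)$. Then $\Psi^\dagger J\Psi=0$ gives $f_-^\dagger Jf_-=-f_+^\dagger Jf_++O(1/n)$, and \eqref{Q} gives
\[
Q=2\sqrt{d_n}\,f_+^\dagger Jf_++O(1/n).
\]
The main term is equicontinuous and $Q\to2R$ weakly, so
\begin{equation}\label{flux}
f_+(0)^\dagger Jf_+(0)\to1 .
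\end{equation}

Let $\chi$ be a cutoff function with small support, equal to $1$ near $0$, and let $\chi_0$ be as in the previous proof. Note that $\widehat\Psi(u)=0$ for $u>c+m$. For $(U_+-\varepsilon)n\le u\le c+m$ and small $\varepsilon$, lemma \ref{lemzeros} shows that $P_n(\cdot,u/n)$ is bounded away from zero on the support of $1-\chi-\chi_0$. Two applications of \eqref{parts} show that this part of $\widehat\Psi(u)$ is $O(n^{-2})$. The part with $\chi_0$ is exponentially small. In the part with $\chi$, the phase belonging to $\Lambda_-$ in \eqref{WKB} has no stationary point. Hence
\[
\widehat\Psi(u)=\int\chi(\theta)f_+(\theta)\exp\Bigl(i\int_0^\theta(n\Lambda_+-u)\Bigr)\frac{d\theta}{2\pi}+O(n^{-2}).
\]

We have $n\Lambda_+(0)=u_n^+$ and $\Lambda_+(\theta)=\Lambda_+(0)-(\omega+o(1))\theta^2+O(\theta^4)$. Put $u=u_n^++x(\omega n)^{1/3}$ and $\theta=t(\omega n)^{-1/3}$. The phase converges to $-xt-t^3/3$ for bounded $x$ and $t$. On the support of $\chi$, its $t$-derivative is at most $-x-t^2/2$, its second derivative is $O(|t|)$, and its higher derivatives are bounded. We may therefore integrate by parts repeatedly wherever $x+t^2/2\ge1$. This gives
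\[
(\omega n)^{1/3}\,\widehat\Psi(u)=f_+(0)\Ai(x)+o(1)
\]
locally uniformly in $x$, and $|\widehat\Psi(u)|\le Cn^{-1/3}(1+|x|)^{-2}$ for $x$ bounded below.

By \eqref{shift}, $K(u,v)=\sum_{l\ge1}\widehat\Psi(v+l)^\dagger J\widehat\Psi(u+l)$. If $v=u_n^++y(\omega n)^{1/3}$, then \eqref{flux} and dominated convergence give
\[
(\omega n)^{1/3}K(u,v)\to\int_0^\infty\Ai(x+t)\Ai(y+t)\,dt,\qquad
K(u,u)\le Cn^{-1/3}(1+|x|)^{-3}.
\]
Since $K$ is positive semidefinite, each of its principal minors is at most the product of its diagonal entries. So we can take the limit term by term in the Fredholm expansion of $\PP[N(u)=0]=\det(I-K)_{\ell^2([u,\infty))}$. The limit is the Fredholm determinant of the Airy kernel on $(\xi,\infty)$, which is $F_2(\xi)$.
\end{proof}

\end{document}
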